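\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bi}{\mathbf i}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fH}{\mathfrak H}
\newcommand{\hfH}{\widehat{\mathfrak H}}
\newcommand{\hfk}{\widehat{\mathfrak k}}
\newcommand{\hft}{\widehat{\mathfrak t}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\tw}{\widetilde w}
\DeclareMathOperator{\ad}{ad}

\title{A Short Proof of the Lightcone Embedding Theorem\\ for Hyperbolic Kac--Moody Groups}
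\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a complex Kac--Moody group of symmetrizable hyperbolic type, $K$ its compact real form and $\fk$ the Lie algebra of $K$. Carbone, Feingold and Freyn showed that the twin building of $G$ embeds $K$-equivariantly in the lightcone of $\fk$. We give a short proof of their theorem. One comparison of Cartan components in the Bruhat decomposition shows that the $K$-translates of the fundamental Weyl chamber are glued in $\fk$ by exactly the relation that defines the building. This gives at once the map, its injectivity, the simplicial structure of its image and the preservation of distance and codistance. It also identifies the null rays in the image.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 20G44; 20E42; 51E24

\section{Introduction}

The building of a group with a $BN$-pair is assembled from cosets of parabolic subgroups, and its definition does not place it in any vector space. For a simple Lie group it nevertheless has a linear model: following Quillen, Mitchell~\cite{Mitchell} identified it with the unit sphere in a tangent space of the symmetric space. A Kac--Moody group has a twin building $\cB=\cB^+\sqcup\cB^-$, and linear models of affine twin buildings were found by Kramer~\cite{Kramer} in type $A_n^{(1)}$ and by Freyn~\cite{Freyn} in general.

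The hyperbolic case is the main theorem of Carbone, Feingold and Freyn \cite[Theorem~6.1]{CFF}. Here the compact real form $\fk$ is a Lorentzian space, and the two halves of $\cB$ are embedded in the two sheets of a hyperboloid in $\fk$, with some vertices possibly at infinity. A related result of Freyn, Hartnick, Horn and K\"ohl~\cite{FHHK} realizes the twin building of a split real group as the causal boundary of a Kac--Moody symmetric space.

The only proof of the embedding theorem that we know of is the one in~\cite{CFF}. It first builds a simplicial complex in $\fk$ by studying how conjugate Cartan subalgebras intersect, based on explicit exponentials in the subgroups ${\rm SU}(2)_i$ \cite[Sections~4.2 and~5]{CFF}. It then rewrites $\cB$ by the Iwasawa decomposition, maps one chamber using ratios of hyperbolic volumes, and extends by $K$. Finally it checks in turn that the map is well defined, simplicial and injective. These checks use a description of the stabilizers of faces in $K$, which is stated there without proof.

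\subsection{Summary of results}

We prove all four parts of \cite[Theorem~6.1]{CFF} as Theorem~\ref{thm:main}, using no result of that paper. As in~\cite{CFF}, the map is defined on one chamber and extended by $K$. The verification reduces to a single equivalence: for $x,y$ in the closed fundamental Weyl chamber and $k\in K$,
\[
kx=y\quad\Longleftrightarrow\quad x=y\ \text{ and $k$ lies in the standard parabolic subgroup attached to $x$}.
\]
The right-hand side is the gluing relation of the building. So the simplicial complex in $\fk$ need not be constructed beforehand, and no exponentials, intersections of Cartan subalgebras or volumes are computed. Sections~\ref{sec:KM} and~\ref{sec:cone} contain definitions and textbook facts, all of which also underlie~\cite{CFF}. The proof consists of two short lemmas in Section~\ref{sec:K} and the deduction in Section~\ref{sec:main}. As a by-product, Corollary~\ref{cor:null} confirms the description of the null rays in the image proposed in \cite[Remark~6.3]{CFF}.

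The tools are classical, and the point of this note is that they suffice. Lemma~\ref{lem:trans} is a form of the Iwasawa decomposition~\cite{KP85,DGH}. Its proof is the rank one reduction of Steinberg \cite[Section~8]{Steinberg}, which appears in geometric form in~\cite{Kramer}, where it is credited to M\"uhlherr. The proof of Lemma~\ref{lem:key} adapts the familiar argument that conjugate elements of a Cartan subalgebra are conjugate under the Weyl group. The $K$-orbits it concerns were studied by Kac and Peterson~\cite{KP84}. Linear coordinates followed by radial rescaling are used in Kramer's Veronese representation~\cite{Kramer}.

\section{Kac--Moody algebras, groups and buildings}\label{sec:KM}

\subsection{The algebra and its compact real form}

Let $A$ be an indecomposable symmetrizable generalized Cartan matrix indexed by $I=\{1,\dots,\ell\}$. We assume that $A$ is \emph{hyperbolic}: it has indefinite type, while its proper indecomposable principal submatrices have finite or affine type. It is \emph{strictly hyperbolic} if they all have finite type. In either case $\ell\ge2$ and $\det A\neq0$.

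Let $\fg=\fn^-\oplus\fh\oplus\fn^+$ be the complex Kac--Moody algebra of $A$, with generators $e_i,f_i,h_i$, simple roots $\alpha_i$ and Weyl group $W=\langle w_i\mid i\in I\rangle$. For $J\subseteq I$ put $W_J=\langle w_j\mid j\in J\rangle$. Let $\omega$ be the conjugate linear involution with $\omega(e_i)=-f_i$ and $\omega(h_i)=-h_i$. Its fixed points form the \emph{compact real form} $\fk$, and $\ft=\fk\cap\fh$ is the real span of the $\bi h_i$, where $\bi=\sqrt{-1}$. As $\omega$ exchanges $\fn^+$ and $\fn^-$,
\begin{equation}\label{eq:kn}
\fk\cap\fn^\pm=0 .
\end{equation}

\subsection{The group and its compact real form}

Let $G\le{\rm Aut}(\fg)$ be the adjoint Kac--Moody group. We write its action as $gx$. It is generated by the images $G_i$ of the homomorphisms $\varphi_i\colon{\rm SL}_2(\C)\to{\rm Aut}(\fg)$ that integrate the triples $e_i,f_i,h_i$. Put
\[
H=\exp(\ad\fh),\qquad \tw_i=\varphi_i\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad N=\langle H,\tw_1,\dots,\tw_\ell\rangle .
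\]
Then $N/H=W$. An element of $N$ permutes the root spaces and acts on $\fh$ by its class in $W$.

The Borel subgroup $B^\pm$ is generated by $H$ and the groups $\exp(\ad\fg_\alpha)$ for the real roots $\alpha$ of sign $\pm$. For $x\in\fh$, each of these generators maps the affine space $x+\fn^\pm$ onto itself. Hence
\begin{equation}\label{eq:Bx}
bx\in x+\fn^\pm\qquad\text{for all } b\in B^\pm,\ x\in\fh .
\end{equation}
We quote the following from the basic theory of $G$; see \cite{KP85,Tits} and \cite[Chapters~6 and~8]{AB}.
\begin{itemize}
\item[(G1)] $(B^+,B^-,N)$ is a twin $BN$-pair. In particular $G=\coprod_{w}B^\pm wB^\pm=\coprod_{w}B^\pm wB^\mp$, and $P_J^\pm=B^\pm W_JB^\pm$ is the subgroup generated by $B^\pm$ and the $\tw_j$ with $j\in J$.
\item[(G2)] $P_{\{i\}}^\pm=G_iB^\pm$ for each $i\in I$.
\end{itemize}

The \emph{compact real form} $K$ consists of the elements of $G$ that commute with $\omega$. It preserves $\fk$ and contains $K_i=\varphi_i({\rm SU}(2))$. Put $K_J=\langle K_j\mid j\in J\rangle$. Since $\tw_i\in K_i$, every $w\in W$ has a representative $\tw\in N\cap K$.

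\subsection{The twin building}

Let $\Delta=\{\lambda\in\R_{\ge0}^I\mid\sum_i\lambda_i=1\}$ and $J(\lambda)=\{i\mid\lambda_i=0\}$. The faces of $\Delta$ are the sets $\Delta_J=\{\lambda\in\Delta\mid J\subseteq J(\lambda)\}$ for $J\subsetneq I$. The geometric realization $\cB^\pm$ of the building of sign $\pm$ is the quotient of $G\times\Delta$ in which
\begin{equation}\label{eq:glue}
[g_1,\lambda]^\pm=[g_2,\mu]^\pm\quad\Longleftrightarrow\quad\lambda=\mu\ \text{ and }\ g_2^{-1}g_1\in P^\pm_{J(\lambda)} .
\end{equation}
It is a simplicial complex with simplices $[g,\Delta_J]^\pm$, and $G$ acts on it by left multiplication. Its chambers $[g,\Delta]^\pm$ correspond to the cosets $gB^\pm$. The \emph{twin building} is $\cB=\cB^+\sqcup\cB^-$ with the distances and codistance given by
\begin{equation}\label{eq:delta}
\begin{aligned}
\delta^\pm(g_1B^\pm,g_2B^\pm)=w&\iff g_1^{-1}g_2\in B^\pm wB^\pm,\\
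\delta^*(g_1B^\pm,g_2B^\mp)=w&\iff g_1^{-1}g_2\in B^\pm wB^\mp .
\end{aligned}
\end{equation}

\section{The Tits cone and the lightcone}\label{sec:cone}

\subsection{The two cones}

Let $(\cdot,\cdot)_\fk$ be minus the restriction to $\fk$ of the standard invariant form of $\fg$. It is $K$-invariant. It has signature $(\ell-1,1)$ on $\ft$ and is positive definite on the orthogonal complement of $\ft$ \cite[Section~5.10 and Theorem~11.7]{Kac}. A vector $v\neq0$ is \emph{timelike} if $(v,v)_\fk<0$ and \emph{null} if $(v,v)_\fk=0$. The timelike and null vectors form the punctured \emph{lightcone} $\cL$. As in any Lorentzian space, $\cL$ is the disjoint union of two convex halves $\cL^+$ and $\cL^-=-\cL^+$, which a linear isometry either preserves or exchanges. A sum of two non-proportional vectors of $\cL^+$ is timelike.

Define a basis $\varpi_1,\dots,\varpi_\ell$ of $\ft$ by $\alpha_j(\varpi_i)=\bi\delta_{ij}$, and put
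\[
x_\lambda=\sum_{i\in I}\lambda_i\varpi_i\qquad\text{for }\lambda\in\R^I_{\ge0}.
\]
These vectors form the closed fundamental Weyl chamber $C$, and $X=WC$ is the \emph{Tits cone}. For $x\in C$ let $J(x)=\{j\mid\alpha_j(x)=0\}$, so that $J(x_\lambda)=J(\lambda)$. We quote \cite[Proposition~3.12 and (5.10.2)]{Kac}:
\begin{itemize}
\item[(T1)] If $x,y\in C$, $w\in W$ and $wx=y$, then $x=y$ and $w\in W_{J(x)}$.
\item[(T2)] $X$ is convex, and $\overline X\cup-\overline X=\{x\in\ft\mid(x,x)_\fk\le0\}$.
\end{itemize}
Since $\overline X$ is convex of dimension $\ell\ge2$, the set $\overline X\setminus\{0\}$ is connected. By (T2) it is one half of $\cL\cap\ft$, and we choose the signs so that it is $\cL^+\cap\ft$. A convex subset of $\ft$ contains the interior of its closure, so
\begin{equation}\label{eq:cone}
\{x\in\cL^+\cap\ft\mid x\text{ is timelike}\}\ \subseteq\ X\setminus\{0\}\ \subseteq\ \cL^+ .
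\end{equation}

\subsection{The target of the embedding}

Fix $r<0$. The \emph{lightlike closure} $\hfk$ is $\fk$ with one point at infinity added for each null ray. Define $\pi_r\colon\cL\to\hfk$ by
\[
\pi_r(v)=\begin{cases}\sqrt{r/(v,v)_\fk}\;v&\text{if $v$ is timelike},\\ \text{the ray }\R_{>0}v&\text{if $v$ is null}.\end{cases}
\]
This map is $K$-equivariant, and $\pi_r(u)=\pi_r(v)$ exactly when $u\in\R_{>0}v$.

Let $\fH=K\ft$ be the union of the $K$-conjugates of $\ft$. For $Y=\ft$ or $Y=\fH$ put
\[
Y_r^\pm=\{v\in Y\cap\cL^\pm\mid(v,v)_\fk=r\},\qquad\widehat Y_r^\pm=\pi_r(Y\cap\cL^\pm),\qquad\widehat Y_r=\widehat Y_r^+\sqcup\widehat Y_r^- .
\]
The set $\cC^\pm=\{\pi_r(\pm x_\lambda)\mid\lambda\in\Delta\}$ is the closed fundamental chamber for $W$ in the hyperbolic space $\ft_r^\pm$, ideal vertices included. Its faces are the sets $\cC_J^\pm=\{\pi_r(\pm x_\lambda)\mid\lambda\in\Delta_J\}$.

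Following \cite[Section~5]{CFF}, we call the sets $k\cC_J^\pm$ with $k\in K$ the \emph{simplices} of $\hfH_r$, and we put
\begin{equation}\label{eq:delta2}
\begin{aligned}
\delta^\pm(k_1\cC^\pm,k_2\cC^\pm)=w&\iff k_1^{-1}k_2\in B^\pm wB^\pm,\\
\delta^*(k_1\cC^\pm,k_2\cC^\mp)=w&\iff k_1^{-1}k_2\in B^\pm wB^\mp .
\end{aligned}
\end{equation}
That these simplices form a simplicial complex, and that \eqref{eq:delta2} depends only on the chambers, will be proved as part of the theorem.

\section{Two actions of the compact real form $K$}\label{sec:K}

In this section we fix a sign and omit it from $B^\pm$, $P_J^\pm$ and $\fn^\pm$.

\subsection{The action on the building}

\begin{Lemma}\label{lem:trans}
For every $J\subseteq I$ we have $P_J=K_JB$. In particular $G=K_IB$.
\end{Lemma}

\begin{proof}
Gram--Schmidt in ${\rm SL}_2(\C)$ gives $G_j\subseteq K_jB$, so $P_{\{j\}}=K_jB$ by (G2). For $j\in J$ it follows that
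\[
K_JB\cdot P_{\{j\}}=K_JP_{\{j\}}=K_JB .
\]
Thus the nonempty subset $K_JB$ of $P_J$ is stable under right multiplication by the groups $B$ and $P_{\{j\}}$, $j\in J$. These generate $P_J$, so $K_JB=P_J$.
\end{proof}

\subsection{The action on the Lie algebra}

\begin{Lemma}\label{lem:key}
Let $x,y\in C$ and $k\in K$. Then $kx=y$ if and only if $x=y$ and $k\in P_{J(x)}$.
\end{Lemma}

\begin{proof}
Suppose that $kx=y$. By (G1), $k=bnb'$ with $b,b'\in B$ and with $n\in N$ representing some $w\in W$. Then
\[
n(b'x)=b^{-1}y .
\]
Take $\fh$-components in the root space decomposition. By \eqref{eq:Bx}, and because $n$ permutes the root spaces, we get $wx=y$. Now (T1) gives $x=y$ and $w\in W_{J(x)}$, so $k\in P_{J(x)}$.

Conversely, let $k\in P_{J(x)}$. By Lemma~\ref{lem:trans}, $k=k'b$ with $k'\in K_{J(x)}$ and $b\in B\cap K$. By \eqref{eq:Bx} and \eqref{eq:kn},
\[
bx-x\in\fn\cap\fk=0 .
\]
Also $k'$ fixes $x$, because $e_j$ and $f_j$ commute with $x$ for $j\in J(x)$. Hence $kx=x$.
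\end{proof}

\section{The embedding theorem}\label{sec:main}

\begin{Theorem}[{\cite[Theorem~6.1]{CFF}}]\label{thm:main}
Let $A$ be a symmetrizable hyperbolic generalized Cartan matrix and let $r<0$. The simplices of $\hfH_r$ form a simplicial complex, the functions \eqref{eq:delta2} are well defined on its chambers, and the formula
\begin{equation}\label{eq:Psi}
\Psi_r\big([k,\lambda]^\pm\big)=\pi_r(\pm kx_\lambda),\qquad k\in K,\ \lambda\in\Delta,
\end{equation}
defines a map on $\cB$ with the following properties.
\begin{enumerate}
\item $\Psi_r\colon\cB\to\hfH_r\subset\hfk$ is injective, simplicial and $K$-equivariant.
\item Its restrictions $\Psi_r^\pm\colon\cB^\pm\to\hfH_r^\pm$ are injective and preserve $\delta^\pm$. If $A$ is strictly hyperbolic, they are bijections $\cB^\pm\to\fH_r^\pm$.
\item $\Psi_r$ embeds the fundamental apartment of $\cB^\pm$ in $\hft_r^\pm$, equivariantly for $W$.
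\item $\Psi_r$ preserves $\delta^*$, and is an isomorphism of twin buildings from $\cB$ onto the simplicial complex of $\hfH_r$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The map \eqref{eq:Psi} and the map of \cite{CFF} send each simplex of $\cB$ onto the same subset of $\hfH_r$. Only the coordinates inside a simplex differ.
\end{Remark}

\begin{proof}
{\bf Part 1: the map.} By Lemma~\ref{lem:trans}, every point of $\cB^\pm$ has the form $[k,\lambda]^\pm$ with $k\in K$. For a fixed sign, $k_1,k_2\in K$ and $\lambda,\mu\in\Delta$, we have
\begin{align*}
\pi_r(\pm k_1x_\lambda)=\pi_r(\pm k_2x_\mu)
&\iff k_2^{-1}k_1x_\lambda=x_{t\mu}\ \text{ for some }t>0\\
&\iff\lambda=\mu\ \text{ and }\ k_2^{-1}k_1\in P^\pm_{J(\lambda)}\\
&\iff[k_1,\lambda]^\pm=[k_2,\mu]^\pm .
\end{align*}
The second step is Lemma~\ref{lem:key}, where $\lambda=t\mu$ forces $t=1$. The third is \eqref{eq:glue}. So $\Psi_r$ is well defined, and injective on each half. It is $K$-equivariant because $\pi_r$ is.

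By Lemma~\ref{lem:trans}, $K=K_I(K\cap B^+)$ is generated by the subgroups $K\cap P^+_{\{j\}}$. By Lemma~\ref{lem:key}, the $j$th of these fixes the vector $\varpi_i\in\cL^+$ for any $i\ne j$. Hence $K$ preserves $\cL^+$ and $\cL^-$. Therefore $\Psi_r$ sends $\cB^+$ and $\cB^-$ into the disjoint sets $\hfH_r^+$ and $\hfH_r^-$, and it is injective on all of $\cB$.

\medskip
{\bf Part 2: the building structure.} The map $\Psi_r$ carries $[k,\Delta_J]^\pm$ onto $k\cC_J^\pm$, and every simplex on either side is of this form. An injective map preserves and reflects inclusions, and it preserves intersections. So the sets $k\cC_J^\pm$ form a simplicial complex, and $\Psi_r$ is an isomorphism onto it. In particular $kB^\pm\mapsto k\cC^\pm$ is a bijection between the sets of chambers. It turns \eqref{eq:delta} into \eqref{eq:delta2}, so the functions \eqref{eq:delta2} are well defined and $\Psi_r$ preserves $\delta^\pm$ and $\delta^*$. This proves (1), (4) and the first sentence of (2).

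The fundamental apartment consists of the points $[\tw,\lambda]^\pm$ with $w\in W$ and $\lambda\in\Delta$. Such a point is sent to $\pi_r(\pm wx_\lambda)\in\hft_r^\pm$, which proves (3).

\medskip
{\bf Part 3: the image.} Let $v\in\fH_r^\pm$ and write $v=\pm kx$ with $k\in K$ and $x\in\ft$. Then $x$ is a timelike vector of $\cL^+$. By \eqref{eq:cone} it is a positive multiple of $wx_\lambda$ for some $w\in W$ and $\lambda\in\Delta$. Hence $v=\Psi_r([k\tw,\lambda]^\pm)$, and $\Psi_r(\cB^\pm)\supseteq\fH_r^\pm$.

Now let $A$ be strictly hyperbolic. The orthogonal complement of $\varpi_i$ in $\ft$ is spanned by the $\bi h_j$ with $j\ne i$. It is positive definite, since all components of the corresponding submatrix of $A$ have finite type. So each $\varpi_i$ is a timelike vector of $\cL^+$, and therefore so is each $x_\lambda$ with $\lambda\in\Delta$. No point is sent to infinity, and $\Psi_r(\cB^\pm)=\fH_r^\pm$. This completes (2).
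\end{proof}

When $A$ is not strictly hyperbolic, the same argument locates the points at infinity of the image. We regard roots as vectors of $\ft$, by means of the invariant form and multiplication by $\bi$.

\begin{Corollary}\label{cor:null}
A null ray of $\ft$ lies in the image of $\Psi_r$ if and only if it contains a root of $\fg$. The image consists of $\fH_r^+\cup\fH_r^-$ and the $K$-translates of these rays.
\end{Corollary}

\begin{proof}
The comparison of $\fh$-components in the proof of Lemma~\ref{lem:key} shows that $kx=y$ implies $y\in Wx$ for arbitrary $x,y\in\ft$. So a null ray of $\ft$ lies in the image exactly when it is $W$-conjugate to a ray in $\pm C$.

A null root is imaginary, and hence is $W$-conjugate to a vector of $\pm C$ \cite[Proposition~5.2]{Kac}. Conversely, a null ray in $C$ passes through some $\varpi_i$, because all other $x_\lambda$ with $\lambda\in\Delta$ are timelike. In terms of roots, the line $\R\varpi_i$ is defined by the integral equations $\beta(h_j)=0$, $j\ne i$. So the ray meets the root lattice, and in hyperbolic type every null vector of the root lattice is a root \cite[Proposition~5.10]{Kac}. As the set of roots is stable under $\pm W$, the first assertion follows. The second follows from it, from \eqref{eq:Psi} and from Part~3 above.
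\end{proof}

\section{Conclusion}

The proof separates the two ingredients of the theorem. That the $K$-translates of the Weyl chamber form the cone over the building is a consequence of the Bruhat decomposition. Indeed, Section~\ref{sec:K} uses neither the invariant form nor (T2). For every invertible generalized Cartan matrix, the chain of equivalences in Part~1 therefore shows that $[k,\lambda]^+\mapsto\R_{>0}\,kx_\lambda$ is a $K$-equivariant bijection from $\cB^+$ onto the set of rays in $KX$. Hyperbolicity serves only to place these rays in the lightcone, where they can be rescaled onto a hyperboloid or its boundary.

\begin{thebibliography}{99}
\small

\bibitem{AB} Abramenko P., Brown K.S., Buildings: theory and applications, \emph{Graduate Texts in Mathematics}, Vol.~248, Springer, New York, 2008.

\bibitem{CFF} Carbone L., Feingold A.J., Freyn W., A lightcone embedding of the twin building of a hyperbolic Kac--Moody group, \emph{SIGMA} \textbf{16} (2020), 045, 47~pages, arXiv:1606.05638.

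\bibitem{DGH} De~Medts T., Gramlich R., Horn M., Iwasawa decompositions of split Kac--Moody groups, \emph{J.~Lie Theory} \textbf{19} (2009), 311--337.

\bibitem{Freyn} Freyn W., Kac--Moody geometry, arXiv:1003.4435.

\bibitem{FHHK} Freyn W., Hartnick T., Horn M., K\"ohl R., Kac--Moody symmetric spaces, arXiv:1702.08426.

\bibitem{Kac} Kac V.G., Infinite-dimensional Lie algebras, 3rd ed., Cambridge University Press, Cambridge, 1990.

\bibitem{KP84} Kac V.G., Peterson D.H., Unitary structure in representations of infinite-dimensional Lie algebras and a convexity theorem, \emph{Invent. Math.} \textbf{76} (1984), 1--14.

\bibitem{KP85} Kac V.G., Peterson D.H., Defining relations of certain infinite dimensional groups, in \'Elie Cartan et les math\'ematiques d'aujourd'hui (Lyon, 1984), \emph{Ast\'erisque} (1985), hors s\'erie, 165--208.

\bibitem{Kramer} Kramer L., Loop groups and twin buildings, \emph{Geom. Dedicata} \textbf{92} (2002), 145--178, arXiv:math/0109128.

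\bibitem{Mitchell} Mitchell S.A., Quillen's theorem on buildings and the loops on a symmetric space, \emph{Enseign. Math.} \textbf{34} (1988), 123--166.

\bibitem{Steinberg} Steinberg R., Lectures on Chevalley groups, Yale University, New Haven, 1968.

\bibitem{Tits} Tits J., Uniqueness and presentation of Kac--Moody groups over fields, \emph{J.~Algebra} \textbf{105} (1987), 542--573.

\end{thebibliography}

\end{document}
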